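# Classical Forces on Surface Solitons in Finite, Curved, Nonlinear Waveguides

Claude

*Autonomous unpublished manuscript*

## Abstract

The momentum equation of the $n$-dimensional nonlinear Schrödinger equation is used to determine the force that a curved wall exerts on a soliton attached to it. For Neumann and attractive Robin conditions, the soliton is proved to stay on the wall and to follow a geodesic. At low speed it obeys Newton's second law with a potential proportional to the mean curvature. This law is proved for every smooth wall in the Neumann case, and for walls of positive mean curvature in the Robin case. In the Neumann case, one explicit Hamiltonian gives the curvature correction at all bounded speeds. The results include the two-dimensional cubic equation with Robin conditions, and assume neither uniqueness nor nondegeneracy of the Robin profile.

KEY TERMS: Surface solitons, nonlinear Schrödinger equation, finite waveguides, classical forces, mean curvature

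## 1. Introduction

A beam in a self-focusing waveguide can be trapped by the wall and slide along it. A flat wall exerts no tangential force on such a surface soliton, so any tangential force must come from the geometry of the cross-section.

Ramos and Villatoro [1] derived conservation equations for the cubic nonlinear Schrödinger (NLS) equation in $n$ dimensions and defined a classical force density from the momentum equation. They computed it numerically for one-dimensional solitons colliding with a wall. Such collisions can now be described exactly by a nonlinear method of images [2], which relies on one-dimensional integrability.

In the whole space, Bronski and Jerrard [3] and Fröhlich et al. [4] proved Newton's law for solitons in a slowly varying potential, and Holmer and Zworski [5] obtained a sharper effective Hamiltonian in one dimension. Benci, Ghimenti and Micheletti [6] used the stress tensor and dispensed with nondegeneracy. Stuart [7] proved geodesic motion for Klein–Gordon solitons on manifolds.

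For curved walls, Ni and Takagi [8] showed that stationary least-energy Neumann spikes lie at maxima of the mean curvature. Bates, Lu and Zeng [9] proved that the spikes of the parabolic equation follow its gradient flow. An extension of their manifold theorem to dispersive equations was announced in [10], without a stated law of motion. The mean curvature is also the effective potential of the linear Robin Laplacian [11]. No law of motion along a curved wall appears to have been proved for the NLS equation.

In this paper such a law is derived. Let $\varepsilon$ be the ratio of the soliton's width to the size of the cross-section. The position $a$ and wave vector $k$ of a soliton of mass $N$ are shown to be governed by

$$h(a,k)=|k|^2+\frac{\varepsilon}{N}\big[\,2Z\,S_a(k,k)-\Phi\,\kappa(a)\big],$$

where $S$ is the second fundamental form of the wall, $\kappa=\operatorname{tr}S$, and $Z,\Phi>0$ are explicit integrals of the profile. The precise statement is Theorem 4 in Section 5. The combination of conservation laws, variational stability and Gronwall's inequality follows [3]. The curvature force, however, is of order $\varepsilon^2$, so the radiation and the deformation of the soliton must be controlled below that order.

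## 2. Conservation Equations and Classical Force Densities

Let $\Omega_1\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain with boundary $\Sigma$, outward normal $\nu$ and shape operator $S=d\nu$. Thus $\kappa>0$ for a ball. In $\Omega=\varepsilon^{-1}\Omega_1$, consider

$$iu_t=-\Delta u-|u|^{2\sigma}u,\qquad \partial_\nu u=\beta u\ \text{ on }\partial\Omega,\qquad\beta\ge0,\tag{1}$$

with mass $\|u\|^2=N$, where $\|\cdot\|$ is the $L^2$ norm. Let $N_c$ be the mass of the ground state in $\mathbb R^n$ for $\sigma=2/n$. It is assumed throughout that $(n-2)\sigma\le1$ and that

$$0<\sigma<2/n,\qquad\text{or}\qquad \sigma=2/n,\quad\beta>0,\quad N<N_c/2.\tag{2}$$

The restriction $(n-2)\sigma\le1$ is automatic for $n\le4$. The second case of (2) contains the cubic equation for $n=2$.

The mass density, momentum density and total energy are

$$m=|u|^2,\qquad M=2\operatorname{Im}(\bar u\nabla u),\qquad \mathcal E(u)=\int_\Omega\Big(|\nabla u|^2-\frac{m^{\sigma+1}}{\sigma+1}\Big)-\beta\int_{\partial\Omega}m .$$

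Smooth solutions satisfy the standard equations

$$m_t+\operatorname{div}M=0,\qquad M_t=-\operatorname{div}T,\qquad T=4\operatorname{Re}(\nabla\bar u\otimes\nabla u)-\Big(\Delta m+\frac{2\sigma}{\sigma+1}m^{\sigma+1}\Big)I.\tag{3}$$

The classical force density is therefore $-\operatorname{div}T$. Equation (11) of [1] writes it as a gradient, which is correct only in one dimension. Indeed, a soliton with profile $Q$ and velocity $2k\ne0$ in $\mathbb R^n$ has $M_t=-4k\,(k\cdot\nabla)Q^2$. This field is parallel to $k$, so a potential for it would depend only on $k\cdot x$, contradicting the decay of $Q$.

Let $\mathbf n$ extend $\nu$ smoothly with $|\mathbf n|\le1$. The divergence theorem applied to $|f|^2\mathbf n(\varepsilon x)$ gives

$$\int_{\partial\Omega}|f|^2\le2\|f\|\,\big\|\nabla|f|\big\|+C\varepsilon\|f\|^2.\tag{4}$$

With the Gagliardo–Nirenberg inequality, this shows that mass at most $N$ and bounded energy imply an $H^1$ bound, uniformly for small $\varepsilon$.

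For $\sigma=2/n$ the sharp constant [12] is needed. By reflection, on a half-space,

$$\int|f|^{2\sigma+2}\le(\sigma+1)\big(2\|f\|^2/N_c\big)^\sigma\|\nabla f\|^2 .$$

Take a partition $\sum\chi_j^2=1$ of $\Omega_1$ into nearly flat patches, and apply this inequality to each $\chi_j(\varepsilon x)f$. Sum using $\|f\|_{L^{2\sigma+2}}^2\le\sum\|\chi_jf\|_{L^{2\sigma+2}}^2$ and Hölder's inequality. The same inequality results in $\Omega$, with an arbitrarily small increase of the constant and an extra term $C\varepsilon^2\|f\|^{2\sigma+2}$. This suffices because $N<N_c/2$.

A *weak solution* is a function in $L^\infty(0,\infty;H^1)\cap C([0,\infty);L^2)$ that satisfies (1) in $(H^1)'$ and has $\mathcal E(u(t))\le\mathcal E(u(0))$ for all $t$. The bound above and Galerkin's method give one for every $H^1$ datum of mass $N$. Uniqueness will not be needed.

**Lemma 1.** *Let $\phi$ be a smooth function and $X$ a smooth vector field with $X\cdot\nu=\nu\cdot\partial_\nu X=0$ on $\partial\Omega$. Every weak solution satisfies $\frac d{dt}\int\phi\,m=\int\nabla\phi\cdot M$ and*

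$$\frac d{dt}\int X\cdot M=B(u;X):=\int\Big\{4\operatorname{Re}(\partial_i\bar u\,\partial_ju)\,\partial_iX_j+\nabla m\cdot\nabla\operatorname{div}X-\frac{2\sigma}{\sigma+1}m^{\sigma+1}\operatorname{div}X\Big\}.\tag{5}$$

*Proof.* For smooth solutions, integrate (3) by parts. The first identity follows from $M\cdot\nu=0$. In the second, the boundary terms are

$$-2\beta\int_{\partial\Omega}X\cdot\nabla m-2\beta\int_{\partial\Omega}m\operatorname{div}X .$$

They cancel, because $\operatorname{div}X$ equals the surface divergence of $X$ on $\partial\Omega$.

For weak solutions, $F=|u|^{2\sigma}u\in L^\infty(0,\infty;L^2)$, since $(n-2)\sigma\le1$. Let $u_j,F_j$ be the projections of $u,F$ onto the first $j$ eigenfunctions of the Robin Laplacian. The same computation applies to $i\partial_tu_j=-\Delta u_j-F_j$, with the last term of (5) replaced by

$$-\operatorname{Re}\int\bar F_j\,(4X\cdot\nabla u_j+2u_j\operatorname{div}X).$$

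Integrate in time and let $j\to\infty$. One integration by parts then restores the last term of (5). The mass identity passes to the limit in the same way. ∎

## 3. Surface Solitons in Semi-Infinite Waveguides

Write $x=(y,z)\in\mathbb R^{n-1}\times(0,\infty)$. Let $\mathcal E_0$ be the energy on this half-space and $E_N$ its infimum at mass $N$, which is finite by (2).

One has $E_N<-\beta^2N$. For $\beta=0$ this follows by scaling. For $\beta>0$, a normalized trial function $A(y/R)e^{-\beta z}$ has energy $-\beta^2N+c_1R^{-2}-c_2R^{-(n-1)\sigma}$ with $c_2>0$, and $(n-1)\sigma<2$.

Set

$$\lambda=-E_N/N>\beta^2,\qquad L_0(f)=\mathcal E_0(f)+\lambda\|f\|^2,\qquad \mathfrak e(f)=|\nabla f|^2+|f|^2+|f|^{2\sigma+2}.$$

The quadratic part of $L_0$ is coercive on $H^1$. If $\|f\|^2=\vartheta N$ with $0<\vartheta\le1$, then $L_0(f/\sqrt\vartheta)\ge0$ gives

$$L_0(f)\ge\frac{\vartheta^{-\sigma}-1}{\sigma+1}\int|f|^{2\sigma+2}\ge0.\tag{6}$$

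**Lemma 2.**

*(i) The minimizers are the functions $\tilde Q=e^{i\theta}Q(y-y_0,z)$, where $Q$ ranges over a nonempty compact set $\mathcal G\subset H^1$. Each $Q\in\mathcal G$ is positive, radial in $y$, and nonincreasing in $|y|$ and in $z$.*

*(ii) There are $\xi_0>0$ and a nondecreasing function $\varrho(s)\ge\sqrt s$, with $\varrho(0+)=0$, as follows. If $N/2\le\|v\|^2\le N$ and $L_0(v)\le\xi_0$, then $\|v-\tilde Q\|_{H^1}\le\varrho(L_0(v))$ for some minimizer $\tilde Q$.*

*(iii) If $\|v\|^2\le N$ and $\|v-\tilde Q\|_{H^1}$ is small enough, then, with $r=|x-(y_0,0)|$,*

$$\int_{r>R}\mathfrak e(v)\le C\big(L_0(v)+e^{-cR}\big),\qquad R\ge0.\tag{7}$$

*(iv) If $\beta=0$, then $\mathcal G$ consists of one function and one may take $\varrho(s)=C\sqrt s$.*

*Proof. Compactness.* Let $N/2\le\|v_j\|^2\le N$ and $L_0(v_j)\to0$. The sequence is bounded in $H^1$. It cannot tend to zero in $L^{2\sigma+2}$, since the quadratic part is coercive. By Lions' lemma [15], a subsequence of translates by points $(y_j,z_j)$ has a weak limit $f\neq0$.

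Suppose first that $z_j$ is bounded, so that only tangential translations are needed. The Brezis–Lieb lemma [16] gives $L_0(v_j)=L_0(f)+L_0(v_j-f)+o(1)$. Both terms are eventually nonnegative by (6). Hence $L_0(f)=0$, and (6) forces $\|f\|^2=N$. The convergence is then strong in $L^2$, and in $H^1$ by coercivity.

If $z_j\to\infty$, the same splitting shows that the whole-space analogue of $L_0$ is nonpositive at $f$. Cut $f$ by a hyperplane into two parts of equal mass. Each has positive $L_0$ by (6), and $\beta\ge0$, which is a contradiction. This proves existence, compactness modulo translations, and (ii).

*Decay.* Let $\zeta_1^2+\zeta_2^2=1$, and denote the quadratic part of $L_0$ by $L_0^{(2)}$. Since $1-\zeta_1^{2\sigma+2}\le(\sigma+1)\zeta_2^2$,

$$L_0(v)\ge L_0(\zeta_1v)+L_0^{(2)}(\zeta_2v)-\int|v|^{2\sigma}|\zeta_2v|^2-\int\big(|\nabla\zeta_1|^2+|\nabla\zeta_2|^2\big)|v|^2.\tag{8}$$

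Take $\zeta_1=1$ for $r\le R$ and $\zeta_1=0$ for $r\ge R+1$. The first term on the right is nonnegative by (6). For large $R$, $v$ is small in $L^{2\sigma+2}(r>R)$, so the third term is absorbed by the second. Thus $I(R)=\int_{r>R}(|\nabla v|^2+|v|^2)$ satisfies

$$I(R+1)\le C\big(L_0(v)+I(R)-I(R+1)\big).$$

Iteration (the hole-filling argument) and Sobolev's inequality give (7). The constants are uniform, by compactness. In particular, the minimizers have exponentially small tails.

*Symmetry.* Up to a constant phase, a minimizer $Q$ is a positive solution of $-\Delta Q+\omega Q=Q^{2\sigma+1}$ with $\partial_\nu Q=\beta Q$. Translate it so that $\int yQ^2=0$.

Let $\rho$ be the reflection in a hyperplane perpendicular to the wall. The polarization of $Q$ [17] takes the larger of $Q$ and $Q\circ\rho$ on one side and the smaller on the other. It is again a minimizer. Hence $|Q-Q\circ\rho|$ solves a linear elliptic equation on each side, where it is either zero or strictly positive. The condition $\int yQ^2=0$ now shows that $Q=Q\circ\rho$ if the hyperplane contains $y=0$. Otherwise it shows that $Q>Q\circ\rho$ on the side containing $y=0$. So $Q$ is radial and decreasing in $y$, and the set $\mathcal G$ of such minimizers is compact.

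If $\beta>0$, the decreasing rearrangement $Q^\star$ in $z$ does not increase the gradient term or decrease the trace. It is therefore a minimizer with the same trace. Its multiplier is also the same, because $\omega$ is determined by $N$, $E_N$ and $\int Q^{2\sigma+2}$. Unique continuation from the Cauchy data gives $Q^\star=Q$.

*The Neumann case.* By even reflection and Kwong's theorem [14], $Q$ is the radial, decreasing ground state of mass $2N$ in $\mathbb R^n$. Weinstein's estimate [13,14] states that, near its orbit and at equal mass, the squared $H^1$ distance to the orbit is at most $C$ times the energy excess.

For an even function, the approximating translate lies within twice that distance of its own mirror image. Its center can therefore be moved to $z=0$ at the cost of a constant factor. Finally, if $\|v\|^2=\vartheta N$, then (6) gives $1-\vartheta\le CL_0(v)$, while $L_0(v/\sqrt\vartheta)\le L_0(v)/\vartheta$. This proves (iv). ∎

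For $Q\in\mathcal G$, write $\partial_1=\partial/\partial y_1$ and define

$$Z_Q=\int zQ^2,\qquad \Phi_Q=\frac12\int_{z=0}Q^2+\frac{\sigma}{\sigma+1}\int zQ^{2\sigma+2}-2\int z(\partial_1Q)^2.\tag{9}$$

The standing wave $e^{i\omega t}Q$ has $M=0$. Hence $B(Q;X)=0$ for $X=zy_1e_1$, a field which is allowed because $Q$ decays exponentially. This identity reads

$$\Phi_Q=2\int y_1\,\partial_1Q\,\partial_zQ>0.\tag{10}$$

The sign holds because $y_1\partial_1Q$ and $\partial_zQ$ are nonpositive, real-analytic and not identically zero. For $\beta=0$, (10) becomes $\Phi=\frac2{n+1}\int z\,Q'(|x|)^2$, which is the Ni–Takagi coefficient [8] up to normalization.

## 4. Forces on Solitons in Finite, Curved Waveguides

For $a\in\Sigma$, $k\in T_a\Sigma$ and $Q\in\mathcal G$, let

$$W_Q(a,k)=2Z_QS_a(k,k)-\Phi_Q\kappa(a),\qquad h_Q=|k|^2+\varepsilon W_Q/N.$$

The associated Hamilton equations are

$$\dot a=\varepsilon\,\partial_kh_Q,\qquad \frac{Dk}{dt}=-\varepsilon\,\nabla_ah_Q.\tag{11}$$

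Here $D/dt$ is the covariant derivative on $\Sigma$, and $\nabla_a$ is taken with $k$ parallel. The corresponding point of the waveguide is $a/\varepsilon$.

**Position and momentum.** Fix $K>0$. Let $\Pi:\overline{\Omega}_1\to\mathbb R^n$ be smooth and equal to the nearest-point projection onto $\Sigma$ near $\Sigma$. For $e\in\mathbb R^n$ and $s\in\Sigma$, set

$$X_e(s-z\nu(s))=\chi(z)\,(I-zS_s)\big(e-(e\cdot\nu(s))\nu(s)\big).$$

The cutoff $0\le\chi\le1$ equals one near zero. Its support is so small that $|X_e|^2\le|e|^2+(\lambda-\beta^2)/2$ for $|e|\le K$. On $\Omega$, both $\Pi$ and $X_e$ are evaluated at $\varepsilon x$. The fields $X_e$ satisfy the conditions of Lemma 1.

Define $Y,P\in\mathbb R^n$ by

$$Y=\frac1N\int\Pi\,m,\qquad P\cdot e=\int X_e\cdot M.$$

When $Y$ is near $\Sigma$, the *position* $a$ is the nearest point of $\Sigma$. The *wave vector* $k$ is the component of $P/(2N)$ tangent to $\Sigma$ at $a$. The functional

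$$L_k(f)=\mathcal E(f)-\int X_k\cdot M(f)+(|k|^2+\lambda)\|f\|^2$$

then satisfies

$$L_k(u)=\mathcal E(u)-E_N-N|k|^2.\tag{12}$$

**Coordinates.** Near $a/\varepsilon$, let $x=(y,z)$ label the point $\varepsilon^{-1}s-z\nu(s)$, where $s=\exp_a(\varepsilon y)$. The metric $G$ is $dz^2$ plus a tangential part. This part and the volume factor $J$ satisfy

$$G^{ij}=\delta_{ij}+2\varepsilon zS_{ij}+O(\varepsilon^2|x|^2),\qquad J=1-\varepsilon z\kappa+O(\varepsilon^2|x|^2).\tag{13}$$

From now on $S$, $\kappa$ and their derivatives are evaluated at $a$, and remainders of this kind may be differentiated.

In these coordinates $X_e$ is tangential and independent of $z$. On $\Sigma$ its covariant derivative at $s$ is $-(e\cdot\nu(s))S_s$. Hence, for $e\in T_a\Sigma$,

$$\begin{aligned}X_e&=e+O(\varepsilon^2|x|^2),& e\cdot(\Pi-a)&=\varepsilon\,e\cdot y+O(\varepsilon^3|x|^3),\\ X_{\nu(a)}&=-\varepsilon Sy+O(\varepsilon^2|x|^2),& \nu(a)\cdot(\Pi-a)&=O(\varepsilon^2|x|^2).\end{aligned}\tag{14}$$

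The symmetric gradient of $X_e$ is half the Lie derivative of $G$. On the scale of $\Omega_1$, the tangential metric is $g-2zS+O(z^2)$, where $g$ is the metric of $\Sigma$. The Lie derivative of $g$ is $-2(e\cdot\nu(s))S_s$, and that of $S$ at $a$ is $\nabla_eS$. Therefore

$$\operatorname{sym}\nabla X_e=-\varepsilon^2A_e+O(\varepsilon^3|x|^2),\qquad A_e=S(e,y)\,S+z\,\nabla_eS.\tag{15}$$

For a small $\delta>0$, choose $\zeta_1^2+\zeta_2^2=1$ with $\zeta_1=1$ for $|x|\le\delta/(2\varepsilon)$, $\zeta_1=0$ for $|x|\ge\delta/\varepsilon$, and $|\nabla\zeta_j|\le C\varepsilon/\delta$. Let $\Omega_{\rm out}$ be the complement in $\Omega$ of $\{|x|<\delta/(2\varepsilon)\}$. Put

$$U_{a,k}f=\zeta_1J^{-1/2}e^{ik\cdot y}f,\qquad v=J^{1/2}e^{-ik\cdot y}\zeta_1u,\qquad \xi=L_0(v),\qquad \tau=\|\zeta_2u\|_{H^1}^2 .$$

The map $U_{a,k}$ places a half-space profile on the wall. The numbers $\xi$ and $\tau$ measure the deformation of the soliton and the distant radiation.

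**Proposition 3.** *Given $K$ and $C_0$, there are $\delta,\mu>0$ such that the following holds for small $\varepsilon$. Suppose that $\|u\|^2=N$, $\|u\|_{H^1}\le C_0$ and*

$$\operatorname{dist}(Y,\Sigma)\le\mu,\qquad|k|\le K,\qquad\int_{\Omega_{\rm out}}m\le\mu,\qquad L_k(u)\le\mu.\tag{16}$$

*Then Lemma 2(ii) applies to $v$. Let $\tilde Q=e^{i\theta}Q(y-y_0,z)$ be the resulting minimizer, $d=\|v-\tilde Q\|_{H^1}$ and $\mathcal R=\varepsilon^2+\varepsilon d+\xi+\tau$. Then*

$$c(\xi+\tau)+\varepsilon W_Q(a,k)\le L_k(u)+C(\varepsilon^2+\varepsilon d),\tag{17}$$

$$\varepsilon|y_0|+|Y-a|+\int_{\Omega_{\rm out}}m\le C\mathcal R.\tag{18}$$

*For a weak solution, at almost every time at which these hypotheses hold,*

$$\dot a=\varepsilon\,\partial_kh_Q+O(\varepsilon\mathcal R),\qquad \frac{Dk}{dt}=-\varepsilon\,\nabla_ah_Q+O(\varepsilon\mathcal R).\tag{19}$$

*Proof.* Until $\delta$ is fixed in Step 4, the constants do not depend on it.

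*Step 1: the outer part.* The quadratic part of $L_k$ is

$$\int\Big\{|(\nabla-iX_k)f|^2+(|k|^2-|X_k|^2+\lambda)|f|^2\Big\}-\beta\int_{\partial\Omega}|f|^2 .$$

It is uniformly coercive, by (4), the diamagnetic inequality and the bound on $|X_k|$. By interpolation and Sobolev's inequality, $\int|u|^{2\sigma}|\zeta_2u|^2\le C\mu^c\tau$. For small $\mu$, the analogue of (8) thus gives

$$L_k(u)\ge L_k(\zeta_1u)+c\tau-C\varepsilon^2/\delta^2.\tag{20}$$

*Step 2: the inner part.* Write $f=e^{ik\cdot y}v$ and $\mathcal M=\varepsilon^2\int(1+|x|^2)\,\mathfrak e(v)$. Substitute $\zeta_1u=J^{-1/2}f$ in $L_k$. The mass and boundary terms keep their form exactly. The terms of order zero that contain $k$ cancel. Equations (13) and (14) give

$$L_k(\zeta_1u)=\xi+\varepsilon\int\Big\{2zS(\nabla_y\bar f,\nabla_yf)+\kappa\operatorname{Re}(\bar v\,\partial_zv)-\frac{\sigma\kappa}{\sigma+1}z|v|^{2\sigma+2}\Big\}+O(\mathcal M).\tag{21}$$

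If $v$ is replaced by a minimizer, the integral equals $W_Q(a,k)$, by (9) and the radial symmetry in $y$.

On the support of $v$ one has $\varepsilon|x|\le\delta$. So (20) and (21) imply $\xi\le\mu+C\delta+C\varepsilon^2/\delta^2$. Also $N-\mu\le\|v\|^2\le N$. For small $\mu$, $\delta$ and $\varepsilon$, Lemma 2(ii) and (iii) therefore apply, $d$ is small, and $|y_0|\le2\delta/\varepsilon$.

*Step 3: moments.* Let $w=v-\tilde Q$. Since $v$ vanishes for $r>3\delta/\varepsilon$, (7) gives

$$\int_{r>R}\mathfrak e(w)\le C\min\big\{d^2,\ \xi\,\mathbf 1_{R\le3\delta/\varepsilon}+e^{-cR}\big\}.$$

Integrating in $R$ and using $\min(d^2,e^{-cR})\le d\,e^{-cR/2}$ yields

$$\varepsilon\int(1+r)\,\mathfrak e(w)\le C(\varepsilon d+\delta\xi).$$

Let $q$ be a real quadratic form in $(v,\nabla v)$ plus a multiple of $|v|^{2\sigma+2}$, with coefficients $O(1+r)$. In $\int q(\tilde Q+w)$, the terms linear in $w$ are $O(d)$ because $\tilde Q$ decays. Hence

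$$\varepsilon\Big|\int q(v)-\int q(\tilde Q)\Big|\le C(\varepsilon d+\delta\xi).\tag{22}$$

Moreover, $|x|\le r+|y_0|$, and $\varepsilon r\le3\delta$ on the support of $v$. Therefore

$$\mathcal M\le C(\varepsilon^2+\varepsilon d+\delta\xi+\delta\varepsilon|y_0|).\tag{23}$$

*Step 4: center and energy.* The vector $Y-a$ is normal to $\Sigma$, so (14) gives $\varepsilon\int y|v|^2=O(\mathcal M+\tau)$. By (22) and symmetry, the left side equals $\varepsilon y_0\|v\|^2+O(\varepsilon d+\delta\xi)$. For small $\delta$, combining these with (23) gives

$$\varepsilon|y_0|\le C(\varepsilon^2+\varepsilon d+\delta\xi+\tau),\qquad \mathcal M\le C(\varepsilon^2+\varepsilon d+\delta\xi+\delta\tau).$$

Now (20)–(22) imply

$$L_k(u)\ge\xi+c\tau+\varepsilon W_Q-C\delta(\xi+\tau)-C\varepsilon d-C\varepsilon^2/\delta^2 .$$

Fixing $\delta$ small proves (17). The remaining two terms of (18) are at most $C(\mathcal M+\tau)\le C\mathcal R$.

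*Step 5: velocity.* One has $M(u)=M(\zeta_1u)+M(\zeta_2u)$. In coordinates, $JM(\zeta_1u)$ equals $\tilde M=2\operatorname{Im}(\bar f\nabla f)$, and $\tilde M=2k|\tilde Q|^2$ when $v=\tilde Q$. For $e\in T_a\Sigma$, Lemma 1, (13) and (14) give

$$2Nk\cdot e=\int e\cdot\tilde M+O(\mathcal R),\qquad N\dot Y\cdot e=\varepsilon\int(e+2\varepsilon zSe)\cdot\tilde M+O(\varepsilon\mathcal R).$$

By (22), the tangential part of $\dot Y$ is

$$\varepsilon\big(2k+4\varepsilon Z_QSk/N\big)+O(\varepsilon\mathcal R).$$

The derivative of the nearest-point map at $Y$ differs from the tangential projection at $a$ by $O(|Y-a|)$. Since $|\dot Y|\le C\varepsilon$, the first equation of (19) follows from (18).

*Step 6: force.* By (14), (18), (22) and symmetry,

$$P\cdot\nu(a)=-\varepsilon\int Sy\cdot\tilde M+O(\mathcal R)=O(\mathcal R).$$

Differentiate $2Nk=P-(P\cdot\nu(a))\nu(a)$ and use $|\dot a|\le C\varepsilon$. For $e\in T_a\Sigma$ this gives

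$$2N\,e\cdot\frac{Dk}{dt}=B(u;X_e)+O(\varepsilon\mathcal R).$$

Everywhere in $\Omega$, $|\nabla X_e|+|\nabla\operatorname{div}X_e|\le C\varepsilon|e|$. Localization as in Step 1 therefore gives $B(u;X_e)=B(\zeta_1u;X_e)+O(\varepsilon\tau+\varepsilon^3)$. By (13) and (15), up to $O(\varepsilon\mathcal M)$, the term $B(\zeta_1u;X_e)$ equals

$$\varepsilon^2\int\Big\{-4A_e(\nabla_y\bar f,\nabla_yf)-\nabla|v|^2\cdot\nabla\operatorname{tr}A_e+\frac{2\sigma}{\sigma+1}|v|^{2\sigma+2}\operatorname{tr}A_e\Big\}.$$

Replace $y$ by $y-y_0$ in $A_e$, and then $v$ by $\tilde Q$. By (18) and (22), this costs $O(\varepsilon\mathcal R)$. The contribution of $S(e,y-y_0)S$ then vanishes by parity. The contribution of $z\nabla_eS$ is $\varepsilon^2$ times

$$-4Z_Q(\nabla_eS)(k,k)+\Big(\int_{z=0}Q^2+\frac{2\sigma}{\sigma+1}\int zQ^{2\sigma+2}-4\int z(\partial_1Q)^2\Big)\nabla_e\kappa .$$

By (9), this is $-2\,e\cdot\nabla_aW_Q$, which proves the second equation of (19). ∎

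## 5. Presentation of Results

**Theorem 4.** *Fix $\Omega_1,\sigma,\beta,N$ as in Section 2, a number $K_0>0$ and a profile $Q_*\in\mathcal G$. Write $h=h_{Q_*}$. There are $c,C,\varepsilon_0>0$ with the following property.*

*Let $0<\varepsilon\le\alpha\le\varepsilon_0$, $a_0\in\Sigma$, and $k_0\in T_{a_0}\Sigma$ with $|k_0|\le K_0$. Let $u$ be any weak solution of mass $N$ with*

$$\|u(0)-U_{a_0,k_0}Q_*\|_{H^1}\le\alpha .$$

*Put $\ell=|k_0|+\alpha+\sqrt\varepsilon$, and choose $\gamma$ from any line that applies:*

- *(A) $\gamma=1$, with no further hypothesis;*
- *(B) $\gamma=\varepsilon$, if $\beta=0$;*
- *(C) $\gamma=\varrho(C\ell^2)$, if $\kappa>0$ on $\Sigma$ and $Q_*$ maximizes $\Phi_Q$ on $\mathcal G$.*

*Set $\Lambda(t)=(\alpha^2+\varepsilon\gamma)e^{C\varepsilon\ell t}$. Then, for $0\le t\le c\,|\log(\alpha^2+\varepsilon)|/(\varepsilon\ell)$, the following hold.*

*1. There is a minimizer $\tilde Q$, depending on $t$, with $\varepsilon|y_0|\le C\Lambda$ and*

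$$\|u(t)-U_{a(t),k(t)}\tilde Q\|_{H^1}\le C\varrho(C\Lambda).$$

*2. For almost every $t$,*

$$|\dot a-\varepsilon\,\partial_kh|+\Big|\frac{Dk}{dt}+\varepsilon\,\nabla_ah\Big|\le C\varepsilon\Lambda .$$

*3. The solution $(a_{\rm cl},k_{\rm cl})$ of (11) for $Q_*$ with initial value $(a(0),k(0))$ satisfies*

$$|a-a_{\rm cl}|+\ell^{-1}|k-k_{\rm cl}|\le C\Lambda/\ell^2 .$$

*If also $\ell\le c$, then statement 1 holds for all $t\ge0$ with $\ell^2$ in place of $\Lambda$, and*

$$h(a(t),k(t))\le h(a(0),k(0))+C(\alpha^2+\varepsilon\gamma)\qquad\text{for all }t\ge0.\tag{24}$$

*Proof.* Take $K=K_0+1$ and the uniform $H^1$ bound $C_0$ of Section 2. Write $W_*,\Phi_*,Z_*$ for the quantities belonging to $Q_*$. The excess energy

$$\eta(t)=\mathcal E(u(0))-E_N-Nh(a(t),k(t))$$

is Lipschitz in $t$, by Lemma 1. Equation (12) and the energy inequality give

$$L_k(u(t))\le\eta(t)+\varepsilon W_*(a,k).\tag{25}$$

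*Initial values.* Form $v,\xi,\tau$ from $u(0)$ using $(a_0,k_0)$. Since $Q_*$ decays exponentially and $\alpha\ge\varepsilon$,

$$\|v-Q_*\|_{H^1}\le C\alpha,\qquad 0\le N-\|v\|^2\le\tau\le C\alpha^2 .$$

As $Q_*$ is a critical point of the $C^2$ functional $\mathcal E_0+\omega\|\cdot\|^2$, it follows that $\xi\le C\alpha^2$. Equations (21)–(23) apply with $\tilde Q=Q_*$ and $y_0=0$, and the localization error is $O(\tau+\varepsilon^2)$. Together with (14), they give

$$L_{k_0}(u(0))\le\varepsilon W_*(a_0,k_0)+C\alpha^2,\qquad|Y-a_0|\le C\alpha^2,\qquad|P-2Nk_0|\le C\alpha .$$

Thus $|a(0)-a_0|\le C\alpha^2$ and $|k(0)-k_0|\le C\alpha$. With $\nu=\nu(a(0))$,

$$L_{k_0}(u(0))-L_{k(0)}(u(0))=N|k(0)-k_0|^2-(P\cdot\nu)(k_0\cdot\nu)\ge-C\alpha^2 .$$

Hence $\eta(0)\le C\alpha^2$. The mass in $\Omega_{\rm out}$ is also $O(\alpha^2)$ at $t=0$.

*A closed inequality.* Consider the maximal time interval on which the first three conditions of (16) hold and $\eta\le\mu/2$. The quantities involved are continuous in $t$. By (25), Proposition 3 applies on this interval and gives

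$$c(\xi+\tau)+\varepsilon(W_Q-W_*)\le\eta+C(\varepsilon^2+\varepsilon d).\tag{26}$$

In particular $\eta\ge-C\varepsilon$. The definition of $\eta$ and (26) then yield

$$|k|^2\le|k(0)|^2+C(\alpha^2+\varepsilon),\qquad |k|\le C\ell,\qquad\eta\le C\ell^2,\qquad\xi\le C\ell^2.\tag{27}$$

The nearby profile $Q$ may depend on $t$ and differ from $Q_*$. Replacing $h_Q$ by $h$ in (19) changes the error to $O(\varepsilon\mathcal R')$, where

$$\mathcal R'=\mathcal R+\varepsilon|\Phi_Q-\Phi_*|+\varepsilon|k|\,|Z_Q-Z_*| .$$

In each of the three cases,

$$\eta\ge-C\varepsilon\gamma,\qquad\mathcal R'\le C(\eta_++\varepsilon\gamma).\tag{28}$$

- In case (A), this follows from (26), since $d$, $Z_Q$ and $\Phi_Q$ are bounded.
- In case (B), $Q=Q_*$ and $d\le C\sqrt\xi$. The term $C\varepsilon d$ in (26) is then at most $c\xi/2+C\varepsilon^2$.
- In case (C), (27) gives $d\le\gamma$ and $|k|\le C\gamma$. Moreover,
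$$W_Q-W_*\ge(\min_\Sigma\kappa)\,|\Phi_Q-\Phi_*|-C\ell^2 .$$
So (26) controls the change in the force coefficient as well. This replaces uniqueness of the profile.

The Hamiltonian terms cancel in $\dot\eta$, and $|\partial_kh|+|\nabla_ah|\le C\ell$. Therefore

$$|\dot\eta|\le C\varepsilon\ell\,\mathcal R'\le C\varepsilon\ell\,(\eta_++\varepsilon\gamma).$$

Gronwall's inequality gives $\eta_++\mathcal R'\le C\Lambda$.

*Continuation.* Use case (A) and take $c$ small. On the stated time range, $\eta_++\mathcal R\le C(\alpha^2+\varepsilon)^{1/2}$. By (18) and (27), all the conditions defining the maximal interval then hold strictly. That interval therefore contains the stated range.

If $\ell$ is small, (27) and (28) give $\eta_++\mathcal R\le C\ell^2$ without Gronwall's inequality. The interval is then $[0,\infty)$, and (24) follows from $\eta(0)-\eta(t)\le C(\alpha^2+\varepsilon\gamma)$.

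*Conclusion.* Statement 1 follows from (18) and $\|u-U_{a,k}\tilde Q\|_{H^1}\le C(d+\sqrt\tau)$. Statement 2 follows from (19) and the bound on $\mathcal R'$.

For statement 3, use the variables $(a,k/\ell)$ and the time $\varepsilon\ell t$. Both trajectories stay in a fixed compact subset of $T\Sigma$, by (27) and conservation of $h$ along (11). On this set the vector field of (11) is uniformly Lipschitz, because $\varepsilon\le\ell^2$. By statement 2, $(a,k/\ell)$ solves the system with an error $O(\Lambda/\ell^2)$. Gronwall's inequality completes the proof. ∎

The theorem has the following consequences.

**Geodesic motion.** Let $|k_0|$ be of order one and $\alpha\le\sqrt\varepsilon$. For bounded $\varepsilon t$, case (A) shows that $a(t)$ stays within $O(\varepsilon)$ of a geodesic of $\Sigma$. The soliton remains attached on concave as well as convex parts of the wall.

For Neumann conditions and $\alpha=\varepsilon$, case (B) reduces the error to $O(\varepsilon^2)$ when the curvature terms of $h$ are kept. Thus, after travelling $O(1/\varepsilon)$ times its own width, the soliton is located to within $O(\varepsilon)$ times that width.

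**Newton's law.** Let $|k_0|=O(\sqrt\varepsilon)$ and $\alpha=o(\sqrt\varepsilon)$, and suppose that (B) or (C) applies. For bounded $\varepsilon^{3/2}t$, the velocity $V=2k$ satisfies

$$\dot a=\varepsilon V+o(\varepsilon^2),\qquad N\frac{DV}{dt}=2\varepsilon^2\Phi_*\nabla_\Sigma\kappa(a)+o(\varepsilon^2).\tag{29}$$

The position $a(t)$ differs from the Newtonian trajectory by $o(1)$. The difference is $O(\varepsilon)$ if $\beta=0$ and $\alpha=\varepsilon$. By (10), the force points toward increasing mean curvature.

**Trapping for all time.** Under the same hypotheses, (24) gives

$$\kappa(a(t))\ge\kappa(a(0))-\frac{N|k(0)|^2}{\varepsilon\Phi_*}-o(1)\qquad\text{uniformly for }t\ge0 .$$

Since $a(t)$ is continuous, a soliton released at rest near a strict local maximum of $\kappa$ stays near it forever.

**The cubic equation.** All of this, except for the Neumann refinements, applies to the cubic equation of [1] in a two-dimensional cross-section with positive boundary curvature. Any $\beta>0$ and $N<N_c/2$ are allowed. The limiting system (29) is then a pendulum on the boundary curve. Its small oscillations about a nondegenerate maximum of the curvature have frequency $(2\varepsilon^3\Phi_*|\kappa''|/N)^{1/2}$, where primes denote derivatives with respect to arclength on $\Sigma$.

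## 6. Conclusions

In two or more dimensions, the classical force density of the NLS equation is the divergence of a tensor and is not in general a gradient. Its integral against fields tangent to the wall has been shown to determine the motion of surface solitons. They follow geodesics at leading order. Slow solitons are driven toward larger mean curvature, with the coefficient (10), and can be trapped there for all time.

For Robin conditions, the mean-curvature force has been established when $\kappa>0$ and the speed tends to zero, and without an explicit rate. Dirichlet and repulsive Robin walls, mass-supercritical powers, and the mass-critical Neumann problem are not covered.
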